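# A short proof of the Edelen–Spolaor regularity theorem near quadratic cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelen and Spolaor proved that a stationary varifold close to a minimizing quadratic cone is a $C^{1,\beta}$ graph over the cone or over a leaf of its Hardt–Simon foliation, with estimates linear in the initial distance. We give a short proof of the full theorem. We write the foliation as the level sets of one homogeneous $C^1$ function $F$, and use the oscillation of $F$ on the varifold as the excess. This quantity refers to no particular leaf, and on a ball it is determined by the boundary sphere. No non-concentration estimate is needed.

## 1. The theorem

Let $p,q\ge1$ and $n=p+q+1$. Assume that the cone
$$\mathbf C=\{(x',x'')\in\mathbb R^{p+1}\times\mathbb R^{q+1}: q|x'|^2=p|x''|^2\}$$
is area-minimizing, so that $n\ge7$. Let $U_\pm$ be the components of its complement, let $\nu$ be its unit normal pointing into $U_+$, and put $\Theta=\mathcal H^n(\mathbf C\cap B_1)$.

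Let $\gamma<0$ be the larger root of $s(s+n-2)=-(n-1)$, and put $m=1-\gamma$. Define $\alpha\in(0,1)$ by $\alpha(n+\alpha)=2(n-1)/\max(p,q)$.

**The foliation** ([HS, Theorems 2.1 and 3.2], [SS, Proposition 2.7]). There are smooth, properly embedded minimal hypersurfaces $S_\pm\subset U_\pm$ that meet every ray from $0$ in $U_\pm$ exactly once, transversally. After a normalizing dilation, $S_\pm$ is, outside a compact set, the normal graph over $\mathbf C$ of a function
$$v_\pm(z)=\pm|z|^\gamma+f_\pm(z),\qquad |f_\pm|+|z||\nabla f_\pm|=o(|z|^\gamma)\quad\text{as }|z|\to\infty. \tag{1}$$

Put $S_0=\mathbf C$, $S_{\pm\ell}=\ell S_\pm$ for $\ell>0$, and $t(\lambda)=\operatorname{sign}(\lambda)|\lambda|^m$. We use the same letter for a varifold $M$ and its support, and write $\mu_M$ for its mass measure.

**Theorem** (Edelen–Spolaor [ES, Theorem 3.1]). *Let $0<\beta<\alpha$. There are $\delta,\Lambda,C>0$, depending only on $\mathbf C$ and $\beta$, with the following property. Let $|\lambda|\le\Lambda$, and let $M$ be a stationary integral $n$-varifold in $B_1$ with*
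$$\int_{B_1}\operatorname{dist}(x,S_\lambda)^2\,d\mu_M\le E\le\delta^2,\qquad \mu_M(B_1)\le\tfrac32\Theta,\qquad M\cap\overline{B_{1/10}}\ne\emptyset .$$
*Then there are $a\in\mathbb R^{n+1}$, $Q\in SO(n+1)$ and $\lambda'\in\mathbb R$ with*
$$|a|+|Q-\mathrm{Id}|+|t(\lambda')-t(\lambda)|\le CE^{1/2},$$
*and a $C^{1,\beta}$ function $u$ on $S'\cap B_{2/3}(a)$, where $S'=a+Q(S_{\lambda'})$, such that $M\cap B_{1/2}=\operatorname{graph}_{S'}(u)\cap B_{1/2}$ and*
$$r^{-1}|u|_{C^0(B_r(a))}+|\nabla u|_{C^0(B_r(a))}+r^\beta[\nabla u]_{\beta,B_r(a)}\le Cr^\beta E^{1/2}\qquad(0<r\le\tfrac23).$$
*In particular, $M\cap B_{1/2}$ is either smooth or has one singular point, modeled on $\mathbf C$ with multiplicity one.*

The lower mass bound assumed in [ES] implies our third hypothesis. We define $u$ on a slightly larger set than [ES] does, to avoid ambiguity at $\partial B_{1/2}$. In Hölder and Lipschitz seminorms, $\nabla u$ is regarded as $\mathbb R^{n+1}$-valued and distances are Euclidean.

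### Previous work

Allard–Almgren [AA] and Simon [Si1] treated varifolds already known to have a singular point with the density of the cone. Simon–Solomon [SS] classified the entire minimizing hypersurfaces asymptotic to $\mathbf C$. The theorem above implies that classification. To my knowledge, the proof in [ES] is the only previous proof of it at full strength.

Edelen [Ed, Theorem 2.8] later gave a different argument, valid also for Riemannian metrics, which reduces by blow-up to the Simon–Solomon classification. Jeong [Je] adapted it to the one-phase problem. That argument gives a graph of small scale-invariant norm, but neither the linear bound in $E^{1/2}$ nor the rate $r^\beta$.

### What is new

The new contribution is the proof. Define $F:\mathbb R^{n+1}\to\mathbb R$ by
$$F=t(\lambda)\quad\text{on }S_\lambda .$$
The exponent $m$ is exactly the one that makes $F$ a $C^1$ function with nonzero gradient across $\mathbf C\setminus\{0\}$. We prove decay of $\operatorname{osc}_{M\cap B_r}F$ in place of decay of the $L^2$ distance to a varying leaf. This removes the following parts of [ES, §§5–6].

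- **The non-concentration estimate at the vertex**, which is the main technical result there. The oscillation on a ball equals the oscillation on its boundary sphere.
- **The comparison of excesses relative to different leaves.** Changing the leaf only changes the constant subtracted from $F$.
- **Strong $L^2$ convergence, and the repeated blow-ups** after adjusting the leaf and its position. We take one limit and correct it on one sphere by the chain rule.
- **The Solomon–White strong maximum principle.** Two test vector fields suffice.

Several ideas are borrowed. The overall scheme is that of [ES]: use the leaves as barriers, absorb the Jacobi field $|x|^\gamma$ into the foliation, and iterate until the leaf becomes visible. Homogeneous functions with minimal level sets go back to [BDG]. Székelyhidi [Sz] measured distance by trapping between leaves, in combination with non-concentration estimates, for cylindrical cones. Proposition 6 is an improvement of flatness in the style of Savin [Sa].

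### Results used

Besides the foliation and interior estimates for linear elliptic equations, we use only the following standard facts about stationary integral $n$-varifolds [Al, Si2].

- *Monotonicity.* The ratio $r^{-n}\mu_M(B_r(x))$ is nondecreasing in $r$. If $x\in M$, it is at least the volume of the unit $n$-ball.
- *Compactness.* A sequence of bounded mass subconverges to a stationary integral varifold, and the supports converge locally in the Hausdorff sense.
- *Constancy.* If the support lies in a connected, smooth, properly embedded hypersurface, then the varifold is an integer multiple of that hypersurface.
- *Allard's theorem.* Near a point where the limit is smooth with multiplicity one, the terms of the sequence are eventually smooth with multiplicity one, and they converge smoothly.

Constants $C$ depend only on $\mathbf C$ and $\beta$ and may change from line to line. A rigid motion is an orientation-preserving isometry of $\mathbb R^{n+1}$.

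## 2. The function $F$

Write $L_t=\{F=t\}$, so that $S_\lambda=L_{t(\lambda)}$.

**Lemma 1.** *The function $F$ is positively homogeneous of degree $m$, is $C^1$ on $\mathbb R^{n+1}$, and is smooth off $\mathbf C$. Its gradient vanishes only at $0$, and $\nabla F=|x|^{-\gamma}\nu$ on $\mathbf C\setminus\{0\}$.*

*Proof.* Homogeneity is clear. By transversality, $(\ell,z)\mapsto\ell z$ is a diffeomorphism $(0,\infty)\times S_\pm\to U_\pm$. So $F$ is smooth off $\mathbf C$, and there $x\cdot\nabla F=mF\ne0$.

Near a point of $\mathbf C\setminus\{0\}$, and for small $t=\pm\ell^m$, the leaf $L_t$ is the graph of $v_t(z)=\ell v_\pm(z/\ell)$. Put $v_0=0$ and $\zeta=z/\ell$. As $t\to0$, (1) gives, locally uniformly, $v_t\to0$, $\nabla v_t\to0$ and
$$\partial_tv_t(z)=\frac{v_\pm(\zeta)-\zeta\cdot\nabla v_\pm(\zeta)}{\pm m\ell^{m-1}}\longrightarrow|z|^\gamma .$$
Hence $\Psi(z,t)=z+v_t(z)\nu(z)$ is a local $C^1$ diffeomorphism near $t=0$, with $\partial_t\Psi(z,0)=|z|^\gamma\nu$. Since $F\circ\Psi=t$, this proves the claims along $\mathbf C\setminus\{0\}$. At the origin they follow from homogeneity, because $m>1$. ∎

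In particular,
$$|\nabla F(x)|\le C|x|^{m-1}. \tag{2}$$
Also, $L_t$ depends continuously on $t$ in the smooth topology on compact subsets of $\mathbb R^{n+1}\setminus\{0\}$. At $t=0$ this holds because $C^1$ convergence of minimal graphs implies smooth convergence. We extend $\nu$ to $\mathbb R^{n+1}\setminus\{0\}$ as $\nabla F/|\nabla F|$.

**Lemma 2** (maximum principle). *Let $M$ be a stationary integral $n$-varifold in a neighborhood of $\overline{B_r}$ that meets $\overline{B_r}$. Then the maximum and the minimum of $F$ on $M\cap\overline{B_r}$ are attained on $\partial B_r$.*

*Proof.* We treat the maximum $T$; for the minimum, use $-F$. Suppose that $F<T$ on $M\cap\partial B_r$.

First assume $T\ne0$. Then $F$ and $Y=\nabla F/|\nabla F|^2$ are smooth near the compact set $Z=\overline{B_r}\cap\{|F-T|\le|T|/2\}$. Write $F_{vw}=D^2F(v,w)$. Minimality of the leaves means $\Delta F=F_{\nu\nu}$. For a hyperplane $P$ with unit normal $\xi$, put $e=\xi-(\xi\cdot\nu)\nu$. Then $|\nabla^PF|=|e||\nabla F|$, and
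$$|\nabla F|^2\operatorname{div}_PY=\Delta F-2F_{\nu\nu}-F_{\xi\xi}+2(\xi\cdot\nu)F_{\xi\nu}=-F_{ee}-|e|^2F_{\nu\nu}.$$
So $|\operatorname{div}_PY|\le C_Z|e|^2$ on $Z$, for some constant $C_Z>0$.

Choose $s<T$ such that $F<s$ on $M\cap\partial B_r$ and $T-s\le\min(|T|/2,1/C_Z)$. Put $\varphi=(F-s)_+$. On $M\cap B_r$ this function has compact support contained in $Z$. After a cutoff, we may therefore test stationarity in $B_r$ with $\varphi^2Y$ and with $\varphi^2x$. The first field gives
$$0=\int_{B_r}\big(2\varphi|e|^2+\varphi^2\operatorname{div}_MY\big)\,d\mu_M\ge\int_{B_r}\varphi|e|^2\,d\mu_M .$$
Thus $\varphi\nabla^MF=0$ almost everywhere in $B_r$. The second field now gives $n\int_{B_r}\varphi^2\,d\mu_M=0$. This is impossible, since $\varphi>0$ at a point of $M\cap B_r$.

If $T=0$, let $x_1\in\mathbf C$ be a maximum point. Choose a vector $b$ with $F(x_1+b)>0$, so small that $F(\cdot+b)<0$ on $M\cap\partial B_r$. The preceding argument, applied to $F(\cdot+b)$, gives a contradiction. ∎

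## 3. Linearization away from the vertex

Let $\mathcal M$ be the class of stationary integral $n$-varifolds in $B_1$ that have mass at most $\frac74\Theta$ and meet $\overline{B_{1/2}}$.

Fix $t_0>0$ so that, for $|t|\le t_0$, the hypersurface $L_t\cap B_1\setminus\{0\}$ is connected and has area greater than $\frac78\Theta$. This is possible because $S_\pm$ is connected and, by (1), has a conical end on which $|x|$ has no critical points.

By Lemma 1 and homogeneity, there is $\eta\in(0,\frac1{100}]$ such that $\partial_sF(x+s\nu(x))\ge\frac12|\nabla F(x)|$ whenever $x\ne0$ and $|s|\le\eta|x|$. So the normal segment
$$I_x=\{x+s\nu(x):|s|\le\eta|x|\}$$
meets each leaf at most once. We say that $M$ is a *graph over $L_t$ in a set $A\not\ni0$* if:

- every point of $M\cap A$ lies on some $I_x$ with $x\in L_t$;
- for each $x\in L_t\cap A$, the set $M\cap I_x$ is a single point $x+u(x)\nu(x)$.

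The function $u$ is determined by $M$ and $t$, so graphs in overlapping sets agree.

**Lemma 3.** *Let $M_i\in\mathcal M$, $|t_i|\le t_0$, $t_i\to t$ and $0<\varepsilon_i\to0$. Suppose that $\|F-t_i\|_{L^2(\mu_{M_i})}=O(\varepsilon_i)$. Then, along a subsequence, the following hold on compact subsets of $B_1\setminus\{0\}$. For large $i$, $M_i$ is the multiplicity-one graph of a smooth function $u_i$ over $L_{t_i}$. The functions $u_i/\varepsilon_i$ converge smoothly to a Jacobi field $w$ on $L_t\cap B_1\setminus\{0\}$, and*
$$\frac{F(x_i)-t_i}{\varepsilon_i}\to|\nabla F(x)|\,w(x)\qquad\text{whenever }M_i\ni x_i\to x\in B_1\setminus\{0\}. \tag{3}$$

*Proof.* A subsequence converges to a stationary integral varifold that is nonzero, is supported in $L_t$, and has mass at most $\frac74\Theta$. By constancy and the choice of $t_0$, it is $L_t\cap B_1$ with multiplicity one. By Allard's theorem the convergence is smooth away from $0$. Since also $L_{t_i}\to L_t$ smoothly there, we obtain the graphs, with $u_i\to0$ locally smoothly.

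Both $u_i$ and $0$ solve the minimal surface equation over $L_{t_i}$. Subtracting the two equations, we see that $u_i$ solves a homogeneous linear elliptic equation whose coefficients converge smoothly to those of the Jacobi operator of $L_t$. Since $F$ is $C^1$,
$$F\big(x+u_i(x)\nu(x)\big)-t_i=\big(|\nabla F(x)|+o(1)\big)u_i(x)$$
locally uniformly. Hence $u_i/\varepsilon_i$ is locally bounded in $L^2$. Interior estimates give a smoothly convergent subsequence, and the same identity gives (3). ∎

Put $A_\tau=\{\tau\le|x|\le\frac9{10}\}$.

**Corollary 4.** *For each $\tau\in(0,\frac12)$ there are $\delta_\tau,C_\tau>0$ with the following property. Let $M\in\mathcal M$, $|t|\le t_0$ and $\|F-t\|_{L^2(\mu_M)}\le\varepsilon$, where $0<\varepsilon\le\delta_\tau$. Then $M$ is a smooth multiplicity-one graph over $L_t$ in $A_\tau$, and*
$$|u|+|\nabla u|+\operatorname{Lip}(\nabla u)\le C_\tau\varepsilon\qquad\text{on }L_t\cap A_\tau .$$

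*Proof.* A sequence of counterexamples with $\delta_\tau=1/i$ and $C_\tau=i$ would contradict Lemma 3. ∎

The next lemma is the standard expansion of Jacobi fields on $\mathbf C$ (compare [SS]).

**Lemma 5.** *There is $C_0$ with the following property. Let $w$ be a Jacobi field on $\mathbf C\cap B_1\setminus\{0\}$ with $|w|\le|x|^\gamma$. Then there are $c\in\mathbb R$ and a Killing field $K$ of $\mathbb R^{n+1}$, with $|K(x)|\le C_0(1+|x|)$, such that*
$$\big|w-c|x|^\gamma-K\cdot\nu\big|\le C_0|x|^{1+\alpha}\qquad\text{for }0<|x|\le\tfrac12 .$$

*Proof.* The link of $\mathbf C$ is $\Sigma=S^p\big(\sqrt{p/(n-1)}\big)\times S^q\big(\sqrt{q/(n-1)}\big)$. With $r=|x|$, the Jacobi operator is
$$\partial_r^2+\frac{n-1}r\partial_r+\frac{\Delta_\Sigma+n-1}{r^2}.$$
The space $L^2(\Sigma)$ has an orthonormal basis of products $\phi$ of spherical harmonics. If the degrees are $(j,k)$, then
$$-\Delta_\Sigma\phi=(n-1)\sigma\phi,\qquad \sigma=\frac{j(j+p-1)}p+\frac{k(k+q-1)}q .$$
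The $\phi$-component of $w$ is a combination of the two powers $r^s$ with $s(s+n-2)=(n-1)(\sigma-1)$. The smaller root is less than $-\frac{n-2}2<\gamma$, so the bound on $w$ excludes it. Thus $w=\sum a_\phi r^{s_\phi}\phi$, where $s_\phi$ is the larger root. Parseval's identity as $r\uparrow1$ gives $\sum a_\phi^2\le\mathcal H^{n-1}(\Sigma)$.

Since $\nu=\pm\big(\sqrt{q/p}\,x',-\sqrt{p/q}\,x''\big)/r$, the terms are as follows.

- Degree $(0,0)$ gives $cr^\gamma$.
- Degrees $(1,0)$ and $(0,1)$ have $s_\phi=0$. They give multiples of $x'_i/r$ and $x''_l/r$, which are normal components of translations.
- Degree $(1,1)$ has $s_\phi=1$. It gives multiples of $x_i'x_l''/r$, which are normal components of multiples of the rotation fields $x_l''\partial_{x_i'}-x_i'\partial_{x_l''}$.
- All other degrees have $\sigma\ge2+2/\max(p,q)$, that is, $s_\phi\ge1+\alpha$.

The second and third groups sum to $K\cdot\nu$, with $K$ bounded as claimed. The last group sums to a Jacobi field whose $L^2(\Sigma)$ norm at radius $r$ is at most $Cr^{1+\alpha}$. Interior estimates on annuli give the pointwise bound. ∎

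## 4. Decay of the oscillation

Fix $\theta\in(0,\frac12]$ with $2C_0\theta^\alpha<\theta^\beta$.

**Proposition 6.** *There is $\kappa>0$ with the following property. Let $M\in\mathcal M$ satisfy $\sup_M|F|\le\kappa$ and $\operatorname{osc}_MF\le\varepsilon$, where $0<\varepsilon\le\kappa$. Then there is a rigid motion $h$, with $|h(x)-x|\le C_0\varepsilon(1+|x|)$ for all $x$, such that*
$$h(M)\cap B_{\theta/4}\ne\emptyset,\qquad \operatorname{osc}_{h(M)\cap B_\theta}F\le\theta^{m+\beta}\varepsilon .$$

*Proof.* Otherwise there are counterexamples $M_i,\varepsilon_i$ with $\kappa=1/i$. Let $t_i$ be any value of $F$ on $M_i$. Then $t_i\to0$ and $|F-t_i|\le\varepsilon_i$ on $M_i$. Along a subsequence, Lemma 3 gives a Jacobi field $w$ on $\mathbf C\cap B_1\setminus\{0\}$. By (3) and Lemma 1, $|w|\le|x|^\gamma$.

Take $c$ and $K$ from Lemma 5, and let $h_i$ be the flow of $K$ for time $-\varepsilon_i$. A Killing flow has constant speed along each orbit, so $|h_i(x)-x|\le C_0\varepsilon_i(1+|x|)$. Since $M_i\to\mathbf C$ and $h_i\to\mathrm{id}$, the set $h_i(M_i)$ meets $B_{\theta/4}$ for large $i$.

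Let $x_i\in M_i$ be any points with $|h_i(x_i)|=\theta$. Along any subsequence on which they converge, the limit $x$ lies in $\mathbf C\cap\partial B_\theta$. By (3) and the chain rule,
$$\frac{F(h_i(x_i))-t_i}{\varepsilon_i}\longrightarrow\theta^{-\gamma}(w-K\cdot\nu)(x).$$
By Lemma 5, this limit is within $C_0\theta^{m+\alpha}$ of the constant $c$. Hence, for large $i$,
$$\operatorname{osc}_{h_i(M_i)\cap\partial B_\theta}F\le\big(2C_0\theta^{m+\alpha}+o(1)\big)\varepsilon_i\le\theta^{m+\beta}\varepsilon_i .$$
By Lemma 2, the same bound holds on $h_i(M_i)\cap B_\theta$. This is a contradiction. ∎

## 5. Proof of the theorem

Decrease $\kappa$ so that $\kappa\le2^{-m-1}t_0$. Fix $\tau\in(0,\theta/4]$ so that
$$|F|<\tfrac12\kappa\theta^m\quad\text{on }B_\tau. \tag{4}$$
We take $\Lambda$ and $\delta$ small in terms of these constants. Put
$$t=t(\lambda),\qquad r_k=\tfrac78\theta^k,\qquad\rho_k=\tfrac34\theta^k .$$
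If $E=0$, constancy and the mass bound give $M=S_\lambda\cap B_1$. So assume $E>0$.

**Step 1: the initial bound.** By (2), $|F-t|\le C\operatorname{dist}(\cdot,S_\lambda)$ on $B_1$. So $\|F-t\|_{L^2(\mu_M)}\le CE^{1/2}$. Corollary 4 and (2) give $|F-t|\le CE^{1/2}$ on $M\cap\partial B_{r_0}$. By Lemma 2,
$$|F-t|\le\tfrac12\varepsilon r_0^{m+\beta}\quad\text{on }M\cap B_{r_0}, \tag{5}$$
where from now on $\varepsilon$ is a fixed multiple of $E^{1/2}$.

**Step 2: iteration.** We construct rigid motions $g_0=\mathrm{id},g_1,g_2,\dots$ such that $M_k=g_k(M)$ and $h_k=g_{k+1}g_k^{-1}$ satisfy
$$M_k\cap B_{r_k/4}\ne\emptyset,\qquad\operatorname{osc}_{M_k\cap B_{r_k}}F\le\varepsilon r_k^{m+\beta}, \tag{6}$$
$$|h_k(x)-x|\le C_0\varepsilon r_k^\beta(r_k+|x|). \tag{7}$$
For $k=0$, (6) follows from (5) and the hypotheses.

Suppose that $g_0,\dots,g_l$ have been constructed. Any two isometries satisfy $|h'h(x)-x|\le|h(x)-x|+|h'(x)-x|$. Summing (7) therefore gives
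$$|g_lg_k^{-1}(x)-x|\le C\varepsilon r_k^\beta(r_k+|x|)\qquad(k\le l). \tag{8}$$
In particular $|g_l^{-1}(0)|=|g_l(0)|\le C\varepsilon$. Monotonicity about $g_l^{-1}(0)$ gives
$$\mu_{M_l}(B_r)\le\tfrac32\Theta(1-C\varepsilon)^{-n}r^n\le\tfrac74\Theta r^n\qquad(r\le r_0). \tag{9}$$
So $r_l^{-1}M_l$, restricted to $B_1$, belongs to $\mathcal M$. If
$$|F|\le\kappa r_l^m\quad\text{on }M_l\cap B_{r_l}, \tag{10}$$
apply Proposition 6 to this varifold, with $\varepsilon r_l^\beta$ in place of $\varepsilon$. Setting $h_l(x)=r_lh(x/r_l)$ continues the construction. If (10) fails, stop and put $N=l$. If it never fails, put $N=\infty$. By (5), $N\ge1$.

Let $g=g_N$ if $N<\infty$. If $N=\infty$, let $g=\lim g_l$, which exists by (8). Put $M'=g(M)$. Then (8) and (9) hold with $g$ and $M'$ in place of $g_l$ and $M_l$.

**Step 3: choice of the leaf.** Let $x_0$ be a point of $M'$ nearest to the origin, and put $t'=F(x_0)$.

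Fix a finite $k\le N$. By (8), the map $gg_k^{-1}$ moves points of $B_{r_k}$ by at most $C\varepsilon r_k^{1+\beta}$. So the image of $M_k\cap B_{r_k}$ contains $M'\cap B_{\rho_k}$ and meets $B_{\rho_k/2}$. In particular $x_0\in B_{\rho_k/2}$. By (2), the map changes the value of $F$ by at most $C\varepsilon r_k^{m+\beta}$. Together with (6), this yields
$$|F-t'|\le C\varepsilon\rho_k^{m+\beta}\quad\text{on }M'\cap B_{\rho_k}\text{ and on }M_k\cap B_{r_k}. \tag{11}$$
We draw four conclusions.

- (a) By (5) and (11) with $k=0$, we have $|t'-t|\le C\varepsilon$.
- (b) For $k<N$, (10) and (11) give $|t'|\le2\kappa r_k^m\le t_0\rho_k^m$.
- (c) If $N=\infty$, then $x_0=0$ and $t'=0$.
- (d) If $N<\infty$, then (11) and the failure of (10) give $|F|\ge\frac12\kappa\rho_N^m$ on $M'\cap B_{\rho_N}$ and on $L_{t'}$. By (4) and homogeneity, neither $M'$ nor $L_{t'}$ meets $B_{\tau\rho_{N-1}}$.

**Step 4: the graph.** Let $k<N$. By (9), and because $x_0\in B_{\rho_k/2}$, the restriction of $\rho_k^{-1}M'$ to $B_1$ belongs to $\mathcal M$. By (b) and (11), Corollary 4 applies to it, with level $t'/\rho_k^m$. So $M'$ is a smooth multiplicity-one graph over $L_{t'}$ in the annulus $\rho_kA_\tau$, and there
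$$\rho_k^{-1}|u|+|\nabla u|+\rho_k\operatorname{Lip}(\nabla u)\le C\varepsilon\rho_k^\beta. \tag{12}$$

By (d) and $\tau\le\theta/4$, these annuli cover all nonzero points of $(M'\cup L_{t'})\cap B_{2/3}$. Moreover, any two such points $x,y$ with $|x|/2\le|y|\le|x|$ lie in a common annulus: take the largest $k<N$ with $|x|\le\frac9{10}\rho_k$.

If $N=\infty$, then $0\in M'\cap L_{t'}$ by (c), and we set $u(0)=0$ and $\nabla u(0)=0$. In both cases we obtain one function $u$ on $L_{t'}\cap B_{2/3}$ whose graph coincides with $M'$ in $B_{3/5}$. By (12),
$$|u(x)|\le C\varepsilon|x|^{1+\beta},\qquad|\nabla u(x)|\le C\varepsilon|x|^\beta. \tag{13}$$
We also have
$$|\nabla u(x)-\nabla u(y)|\le C\varepsilon|x-y|^\beta. \tag{14}$$
To see this, assume $|y|\le|x|$. If $|y|\ge|x|/2$, use (12) in a common annulus. Otherwise $|x-y|\ge|x|/2$, and (13) suffices.

Finally, write $g^{-1}(x)=a+Qx$, and define $\lambda'$ by $t(\lambda')=t'$. By (8) with $k=0$ and by (a),
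$$|a|+|Q-\mathrm{Id}|+|t(\lambda')-t(\lambda)|\le C\varepsilon\le CE^{1/2}.$$
Since $g(B_{1/2})\subset B_{3/5}$, the function $u\circ g$ gives the required graph, and (13) and (14) are the required estimates. If $N<\infty$, then $M$ is smooth in $B_{1/2}$. If $N=\infty$, it is smooth there except at $a$, where by (13) its tangent cone is $Q(\mathbf C)$ with multiplicity one. ∎

**Remark.** As in [ES], the symmetry of $\mathbf C$ is inessential. Suppose that $\mathbf C$ is a strictly stable, strictly minimizing hypercone with an isolated singularity, and is strongly integrable in the sense of [ES]. Replace $|x|^\gamma$ by $|x|^\gamma\phi_1(x/|x|)$, where $\phi_1>0$ is the first Jacobi eigenfunction of the link and $\gamma$ is the corresponding larger exponent. Strong integrability gives Lemma 5 for some $\alpha\in(0,1)$, and the rest of the proof is unchanged.
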